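\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}_2}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\bH}{\overline{H}}
\newcommand{\bL}{\overline{L}}
\newcommand{\bC}{\overline{\mathcal{C}}}
\DeclareMathOperator{\osc}{osc}

\title[A short proof of homogenization rates in the Wasserstein space]
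{A short proof of quantitative homogenization for convex Hamilton--Jacobi
equations in the Wasserstein space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ding, Ekren, Han and Zitridis proved that convex Hamilton--Jacobi equations in the
Wasserstein space homogenize at the optimal rate $O(\e)$, and at the rate $O(\sqrt\e)$
when the Hamiltonian also depends on the slow variable and on the measure. We give a
short proof of both theorems, and of the corresponding estimates for dynamic optimal
transport. No earlier convergence rate is used. By convex duality, the effective
Lagrangian is achieved by an average of curves. Repeated halving replaces this average
by $d+2$ arcs, which are glued into a single curve. The resulting bound passes to the
Wasserstein space through random variables with finitely many values.
\end{abstract}

\maketitle
\tableofcontents

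\section{Introduction}

\subsection{Motivation and setup of the problem}
Fix $T>0$ and $d\ge1$, and let $\cP=\cP(\R^d)$ be the Wasserstein space. For $\e>0$
we consider
\begin{equation}\label{HJBe}\tag{$\mathrm{HJB}_\e$}
\begin{cases}
-\partial_tU^\e+\int_{\R^d}H\big(\frac x\e,x,D_mU^\e(t,m,x),m\big)\,m(dx)=0,
   &(t,m)\in[0,T)\times\cP,\\
U^\e(T,m)=G(m),&m\in\cP,
\end{cases}
\end{equation}
where $H(y,x,p,m)$ is $\mathbb Z^d$-periodic in $y$ and convex in $p$. The solution is
the optimal cost of steering a population through a medium that oscillates at scale $\e$.

The effective Hamiltonian $\bH(x,p,m)$ is the unique constant for which the cell problem
\begin{equation}\label{cell}
H(y,x,p+D_yw(y),m)=\bH(x,p,m),\qquad y\in\T^d,
\end{equation}
has a Lipschitz viscosity solution $w$; see \cite{LPV,Tran}. The effective equation is
\begin{equation}\label{HJB}\tag{$\mathrm{HJB}$}
\begin{cases}
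-\partial_tU+\int_{\R^d}\bH\big(x,D_mU(t,m,x),m\big)\,m(dx)=0,&(t,m)\in[0,T)\times\cP,\\
U(T,m)=G(m),&m\in\cP.
\end{cases}
\end{equation}
The rate at which $U^\e$ approaches $U$ was found by Ding, Ekren, Han and Zitridis
\cite{DEHZ}. Our purpose is to give a simpler proof of their results.

\subsection{Statement of the main results}
The assumptions are listed in Section \ref{sec:prelim}. Assumption (A1') is the case of
(A1) in which $H=H(y,p)$. Solutions are understood in the lifted sense of Definition
\ref{def:visc}. The main theorem is \cite[Theorem 1.1]{DEHZ}, with the same dependence
of the constant on the data.

\begin{theorem}\label{thm1}
Assume {\rm(A1')} and {\rm(A2)}. Then $\bH$ is convex, and \eqref{HJBe} and \eqref{HJB}
have unique viscosity solutions $U^\e$ and $U$. There is
$C=C(d,C_{1,H},C_{2,H},K_0,C_G)$ such that
\[
|U^\e(t,m)-U(t,m)|\le C\e\qquad\text{for all }\e>0,\ (t,m)\in[0,T]\times\cP.
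\]
\end{theorem}

The rate is optimal (Remark \ref{rem:sharp}). One further step gives the multiscale
result \cite[Theorem 1.2]{DEHZ}.

\begin{theorem}\label{thm2}
Assume {\rm(A1)} and {\rm(A2)}. Then \eqref{HJBe} and \eqref{HJB} have unique viscosity
solutions. There is $C=C(d,C_{1,H},C_{2,H},K_0,C_H,C_G)$ such that, for all $\e>0$ and
$(t,m)\in[0,T]\times\cP$,
\[
|U^\e(t,m)-U(t,m)|\le
\begin{cases}
C(T-t)\sqrt\e,&T-t\ge\sqrt\e,\\
C\min\{T-t,\e\},&T-t<\sqrt\e.
\end{cases}
\]
\end{theorem}

Finally, let $L$ and $\bL$ be the Legendre transforms of $H$ and $\bH$. For $t<T$ and
$\mu,\nu\in\cP$, set
\begin{equation}\label{ot}
U^\e_{ot}(t,\mu,\nu)=\inf_\gamma\ \E\int_t^T
L\Big(\frac{\gamma_s}\e,\gamma_s,\dot\gamma_s,\cL(\gamma_s)\Big)\,ds,
\end{equation}
where $\gamma$ runs over random curves of finite expected energy with laws
$\cL(\gamma_t)=\mu$ and $\cL(\gamma_T)=\nu$. Define $U_{ot}$ in the same way with $\bL$.

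\begin{theorem}\label{thm3}
Assume {\rm(A1)} and let $\tau=T-t>0$. There is $C=C(d,C_{1,H},C_{2,H},K_0,C_H)$ such that
\[
|U^\e_{ot}(t,\mu,\nu)-U_{ot}(t,\mu,\nu)|
\le C\Big(1+\frac{\dd_2^2(\mu,\nu)}{\tau^2}\Big)(\tau\sqrt\e+\e).
\]
Under {\rm(A1')} the last factor can be replaced by $\e$.
\end{theorem}

This is \cite[Theorem 1.3]{DEHZ}, except for the term $\e$ in the multiscale bound.
That term matters only when $\tau<\sqrt\e$, and it cannot be omitted (Remark \ref{rem:ot}).

\subsection{Proof outline and methods}
Let $h(t,y_0,y_1)$ be the least action of $L$ over curves in $\R^d$ that join $y_0$ to
$y_1$ in time $t$. All three theorems rest on the estimate
\begin{equation}\label{key}
|h(t,y_0,y_1)-t\bL(q)|\le C(1+|q|^2),\qquad q=\frac{y_1-y_0}t.
\end{equation}
The lower bound on $h$ is immediate from the cell problem. The upper bound takes three
steps.

\smallskip\noindent\textit{Step 1. (Duality)}
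The cell problem shows that some finite family of curves has, on average, nearly the
right displacement and nearly the right action.

\smallskip\noindent\textit{Step 2. (Halving)}
With $d+2$ cuts we can halve the total duration, displacement and action of any family
of arcs. We keep the half with fewer arcs and repeat. However large the family was, we
end with at most $d+2$ arcs that carry its average.

\smallskip\noindent\textit{Step 3. (Gluing)}
By periodicity, these arcs can be joined into one curve at a bounded cost.

\smallskip
We then represent $U^\e$ and $U$ by control problems in $L^2(\Omega;\R^d)$ and compare
the two costs of joining random variables $X$ and $Y$. Both costs are continuous in
$(X,Y)$, so we may assume that $X$ and $Y$ take finitely many values. In that case the
comparison is a finite sum of instances of \eqref{key}.

In \cite{DEHZ}, a limiting cost is constructed from approximate subadditivity and
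superadditivity, the latter quoted from \cite{TY}, and the limit of $U^\e$ is identified
by perturbed test functions in infinite dimensions. That paper also uses a measurable
selection of curves, the equivalence of three classes of controls, and particle
approximations. None of these is needed here. Since $\bL$ is present from the first step,
there is no limit to construct or identify.

Besides elementary convex analysis, we quote the Borsuk--Ulam theorem and two classical
facts in $\R^d$: the solvability of \eqref{cell} and the control formula \eqref{LO}.
Well-posedness in the lifted sense is known. We reprove it in Appendix \ref{app}, using
the Borwein--Preiss variational principle.

\subsection{Related literature}
In $\R^d$, periodic homogenization goes back to Lions, Papanicolaou and Varadhan
\cite{LPV}, and the first rate to Capuzzo-Dolcetta and Ishii \cite{CDI}. For convex $H$,
the lower bound of order $\e$ by means of correctors is due to Mitake, Tran and Yu
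\cite{MTY}. Cooperman \cite{Coo} obtained the upper bound up to a logarithm by adapting
the convex hull method of Alexander \cite{Ale}. Tran and Yu \cite{TY} removed the
logarithm, and estimate \eqref{key} is theirs (it appears with the factor $1+|q|^2$ in
\cite{DEHZ}).

The idea of cutting a curve by the Borsuk--Ulam theorem and regluing lattice translates
of the pieces comes from Burago \cite{Bur} and \cite{TY}. There it compares the cost at
one scale with the cost at twice that scale. The new point here is to cut an average of
many curves, supplied by duality, and to glue only once. The tool for this, Lemma
\ref{lem:half}, is a variant of the fair division theorems of Stromquist and Woodall
\cite{SW} and Alon \cite{Alon}, and repeated halving is borrowed from that subject.

In infinite dimensions, qualitative results are due to Gangbo and Tudorascu \cite{GT}.
Park \cite{Park1,Park2} obtained rates for rearrangement-invariant Hamiltonians and data
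that depend only on the mean; the optimal rate in \cite{Park2} follows the scheme of
\cite{TY}. We take from \cite{DEHZ} the idea of integrating \eqref{key} against a
coupling. Freezing the slow variable on a time partition is the method of Han and Jang
\cite{HJ}, which is also used in \cite{DEHZ}.

\smallskip
Sections \ref{sec:prelim} and \ref{sec:visc} contain the preliminaries and the control
representation. We prove \eqref{key} in Section \ref{sec:cost}, and Theorems \ref{thm1},
\ref{thm2} and \ref{thm3} in Sections \ref{sec:rate}, \ref{sec:multi} and \ref{sec:ot}.

\section{Notation, Assumptions and Preliminary Results}\label{sec:prelim}

\subsection{Notation}
Let $(\Omega,\mathcal F,\mathbb P)$ be an atomless probability space such that
$\cH=L^2(\Omega;\R^d)$ is separable. We write $\|\cdot\|$ for the norm of $\cH$, $\cL(X)$
for the law of $X$, and $\dd_2$ for the Wasserstein distance, so that
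$\dd_2(\cL(X),\cL(Y))\le\|X-Y\|$. A random variable is \emph{simple} if it takes finitely
many values. All curves are of class $W^{1,2}$. By Fubini's theorem, a curve in $\cH$ is
the same as an element of $L^2(\Omega;W^{1,2}(0,\tau;\R^d))$.

\subsection{Assumptions}
The constants $C_{1,H},C_{2,H},K_0,C_H,C_G$ below are positive.

\smallskip\noindent
(A1) The function $H\colon\T^d\times\R^d\times\R^d\times\cP\to\R$ is convex in $p$, and
\begin{gather*}
C_{1,H}|p|^2-K_0\le H(y,x,p,m)\le C_{2,H}|p|^2+K_0,\\
|H(y,x,p,m)-H(y',x',p',m')|
\le C_H(1+|p|+|p'|)\big(|y-y'|+|x-x'|+|p-p'|+\dd_2(m,m')\big).
\end{gather*}
(A1') Assumption (A1) holds and $H$ does not depend on $(x,m)$.

\smallskip\noindent
(A2) $|G|\le C_G$, and $G$ is $C_G$-Lipschitz for $\dd_2$.

\smallskip
The Lipschitz conditions in \cite{DEHZ} involve $\dd_{2-r}$ with $0<r<1$. They imply
ours, because $\dd_{2-r}\le\dd_2$.

\subsection{Preliminary results}
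All our Hamiltonians and Lagrangians belong to one class. Let $(\Theta,\rho)$ be a metric
space and $E$ a Hilbert space. We call $F\colon\Theta\times E\to\R$ \emph{regular} if it
is convex in the second variable and, for some positive $a,b,K,\Lambda$,
\begin{equation}\label{reg}
a|p|^2-K\le F(\theta,p)\le b|p|^2+K,\qquad
|F(\theta,p)-F(\theta',p)|\le\Lambda(1+|p|)\rho(\theta,\theta').
\end{equation}
We refer to $a,b,K$ as the \emph{growth constants}. The Legendre transform of $F$ is
$F^*(\theta,v)=\sup_p\{-p\cdot v-F(\theta,p)\}$, and $F^{**}=F$ by the Fenchel--Moreau
theorem.

\begin{lemma}\label{lem:reg}
Let $F$ be regular. The following hold with $C=C(a,b,K)$.
\begin{enumerate}
\item $|F(\theta,p)-F(\theta,p')|\le C(1+|p|+|p'|)|p-p'|$.
\item The supremum defining $F^*(\theta,v)$ may be restricted to $|p|\le C(1+|v|)$.
\item $F^*$ is regular, with constants $\frac1{4b},\frac1{4a},K,C\Lambda$.
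\end{enumerate}
\end{lemma}

\begin{proof}
A convex function bounded by $M$ on the ball of radius $2R$ is $2M/R$-Lipschitz on the
ball of radius $R$. Taking $R=1+|p|+|p'|$ gives (1). The expression
$-p\cdot v-F(\theta,p)$ is at least $-K$ at $p=0$ and at most $|p||v|-a|p|^2+K$
everywhere, which gives (2). For (3), take Legendre transforms in the first part of
\eqref{reg}, and combine the second part with (2).
\end{proof}

Thus $H$ and $L=H^*$ are regular, with $\theta=(y,x,m)$. Fix $(x,m)$ and omit it from the
notation. For a curve $\gamma\colon[0,t]\to\R^d$, its action and displacement are
\[
A(\gamma)=\int_0^tL(\gamma_s,\dot\gamma_s)\,ds,\qquad \Delta\gamma=\gamma_t-\gamma_0.
\]
If $w$ solves \eqref{cell}, then $u(s,y)=w(y)+(s-t)\bH(p)$ solves
$-\partial_su+H(y,p+Du)=0$ with $u(t,\cdot)=w$. The classical control formula for this
equation \cite[Chapter 2]{Tran} reads
\begin{equation}\label{LO}
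w(y)=t\bH(p)+\inf_{\gamma_0=y}\big\{A(\gamma)+p\cdot\Delta\gamma+w(\gamma_t)\big\}.
\end{equation}
We use the cell problem only through the next lemma. Put
\[
S_t(p)=\sup_\gamma\{-p\cdot\Delta\gamma-A(\gamma)\},
\]
where $\gamma\colon[0,t]\to\R^d$ has both endpoints free.

\begin{lemma}\label{lem:eff}
Assume {\rm(A1)}. Then $\bH$ is regular, with $\theta=(x,m)$, with the same growth
constants as $H$, and with $\Lambda$ depending only on the constants in {\rm(A1)}.
Moreover, there is $C=C(d,C_{1,H},C_{2,H},K_0)$ such that
\begin{equation}\label{St}
t\bH(p)\le S_t(p)\le t\bH(p)+C(1+|p|^2)\qquad\text{for all }t>0,\ p\in\R^d.
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{LO} at a minimum point of $w$ gives $t\bH(p)\le S_t(p)$. At an arbitrary
point it gives $S_t(p)\le t\bH(p)+\osc w$. Hence
\[
\bH(p)=\lim_{t\to\infty}\ \sup_\gamma\frac1t\int_0^t
\big(-p\cdot\dot\gamma_s-L(\gamma_s,\dot\gamma_s)\big)\,ds.
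\]
This is a limit of suprema of affine functions of $p$, so it is convex. The integrand is
at most $C_{2,H}|p|^2+K_0$, and it is at least $C_{1,H}|p|^2-K_0$ on a line with velocity
$-2C_{1,H}p$. Comparing with a constant curve, we may restrict the supremum to curves with
$\frac1t\int_0^t|\dot\gamma|^2\le C(1+|p|^2)$. The Lipschitz bound in $(x,m)$ then passes
from $L$ to $\bH$.

Finally, use \eqref{LO} with $t=1$ and the segment joining two points of $[0,1]^d$. This
gives $\osc w\le C(1+|p|^2)$, and \eqref{St} follows.
\end{proof}

In particular $\bL=\bH{}^*$ is regular and has the same growth constants as $L$.

\section{Viscosity solutions and their control representation}\label{sec:visc}

Let $F$ be a regular function on $\cH\times\cH$, and let $g\colon\cH\to\R$ be bounded and
Lipschitz. Consider
\begin{equation}\label{lift}
-\partial_tV+F(X,DV)=0\ \text{ in }[0,T)\times\cH,\qquad V(T,\cdot)=g.
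\end{equation}

\begin{definition}\label{def:visc}
A bounded continuous function $V$ on $[0,T]\times\cH$ is a viscosity solution of
\eqref{lift} if $V(T,\cdot)=g$ and $-\partial_t\Phi+F(X,D\Phi)\le0$ (resp.\ $\ge0$) at
every local maximum (resp.\ minimum) point $(t,X)\in[0,T)\times\cH$ of $V-\Phi$, for every
$\Phi\in C^1$. A function $U$ on $[0,T]\times\cP$ is a viscosity solution of \eqref{HJBe}
or \eqref{HJB} if $U(t,\cL(X))$ solves \eqref{lift} with $g(X)=G(\cL(X))$ and,
respectively,
\[
F^\e(X,P)=\E\,H(X/\e,X,P,\cL(X))\qquad\text{or}\qquad
\overline F(X,P)=\E\,\bH(X,P,\cL(X)).
\]
\end{definition}

As in \cite{DEHZ}, uniqueness refers to bounded solutions. Our uniqueness proof uses only
quadratic test functions, so the $C^{1,2}$ test functions of \cite{DEHZ} give the same
solutions.

Let $\ell=F^*$, with growth constants $a,b,K$. For $\tau>0$ and $X,Y\in\cH$, define
\[
\cC(\tau,X,Y)=\inf_{\gamma_0=X,\ \gamma_\tau=Y}\int_0^\tau\ell(\gamma_s,\dot\gamma_s)\,ds,
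\qquad Q=Q(\tau,X,Y)=1+\frac{\|Y-X\|^2}{\tau^2}.
\]

\begin{lemma}\label{lem:cost}
The following hold.
\begin{enumerate}
\item $\frac a\tau\|Y-X\|^2-K\tau\le\cC(\tau,X,Y)\le\frac b\tau\|Y-X\|^2+K\tau$. With
$C=C(a,b,K)$, the infimum defining $\cC$ may be restricted to curves such that
\begin{equation}\label{energy}
\int_0^\tau(1+\|\dot\gamma_s\|^2)\,ds\le C\tau Q.
\end{equation}
\item The action is continuous on $W^{1,2}(0,\tau;\cH)$, and $\cC(\tau,\cdot,\cdot)$ is
continuous on $\cH\times\cH$.
\item Let $g$ be $M$-Lipschitz. With $C=C(a,K,M)$, the infimum
$\inf_Y\{\cC(\tau,X,Y)+g(Y)\}$ may be restricted to $\|Y-X\|\le C\tau$, and it differs
from $g(X)$ by at most $C\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The two bounds come from Jensen's inequality and from the segment joining $X$ to $Y$.
A curve that costs no more than this segment satisfies \eqref{energy}.

(2) By \eqref{reg} and Lemma \ref{lem:reg}(1), the action is Lipschitz on bounded subsets
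of $W^{1,2}(0,\tau;\cH)$. To vary $(X,Y)$, add an affine function of $s$ to the curves in
\eqref{energy}.

(3) With $r=\|Y-X\|/\tau$, the quantity $\cC(\tau,X,Y)+g(Y)-g(X)$ is at least
$\tau(ar^2-Mr-K)$. For $Y=X$ it is at most $K\tau$.
\end{proof}

The following is the standard verification theorem in a Hilbert space; compare
\cite{CL,GMS}. It is proved in Appendix \ref{app}.

\begin{proposition}\label{prop:verif}
The function given by $V(T,\cdot)=g$ and
\begin{equation}\label{value}
V(t,X)=\inf_{Y\in\cH}\{\cC(T-t,X,Y)+g(Y)\},\qquad t<T,
\end{equation}
is Lipschitz and is the unique viscosity solution of \eqref{lift}.
\end{proposition}

We apply this with the Lagrangians
\[
\ell^\e(X,Z)=\E\,L(X/\e,X,Z,\cL(X)),\qquad \overline\ell(X,Z)=\E\,\bL(X,Z,\cL(X)),
\]
whose costs we denote by $\cC^\e$ and $\bC$. By the Cauchy--Schwarz inequality,
$F^\e,\overline F,\ell^\e,\overline\ell$ are regular, with growth constants independent of
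$\e$. Also $(F^\e)^*=\ell^\e$ and $\overline F{}^*=\overline\ell$. Indeed, these identities
are clear when $(X,Z)$ is simple, and both sides are continuous.

\begin{corollary}\label{cor:rep}
Assume {\rm(A1)} and {\rm(A2)}. Then \eqref{HJBe} and \eqref{HJB} have unique viscosity
solutions. Moreover, there is $C_0=C_0(C_{2,H},K_0,C_G)$ such that, for $\tau=T-t>0$ and
$\cL(X)=m$,
\begin{equation}\label{reduce}
|U^\e(t,m)-U(t,m)|\le\sup_{\|Y-X\|\le C_0\tau}|\cC^\e(\tau,X,Y)-\bC(\tau,X,Y)|.
\end{equation}
\end{corollary}

\begin{proof}
By Proposition \ref{prop:verif} and Lemma \ref{lem:cost}(3), it suffices to check that in
both cases $V(t,X)$ depends only on $\cL(X)$.

Let $X$ and $X'$ be simple and have the same law. By density, $V(t,X)$ is the infimum of
the total cost over curves $\sum_i\mathbf 1_{B_i}\gamma^i$ starting at $X$, where $(B_i)$
is a finite partition of $\Omega$ and the $\gamma^i$ are curves in $\R^d$. Since $\Omega$
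is atomless, there is a partition $(B_i')$ with $\mathbb P(B_i')=\mathbb P(B_i)$ and
$X'=\gamma^i_0$ on $B_i'$. The curve $\sum_i\mathbf 1_{B_i'}\gamma^i$ starts at $X'$ and
has the same total cost. By symmetry, $V(t,X)=V(t,X')$.

For general $X,X'$ with the same law, take finite-valued Borel maps $\phi_k$ with
$\phi_k(X)\to X$ in $\cH$. Then $\phi_k(X')\to X'$, and we conclude by the continuity of
$V$.
\end{proof}

\section{The cost function in finite dimensions}\label{sec:cost}

\subsection{Repeated halving}

\begin{lemma}\label{lem:half}
Let $N=2^k$, let $I_1,\dots,I_N$ be disjoint subintervals of $(0,R)$, and let
$f\in L^1((0,R);\R^n)$. There are at most $n$ disjoint intervals $J_j$, each contained in
some $I_i$, such that
\[
\sum_j\int_{J_j}f=\frac1N\sum_{i=1}^N\int_{I_i}f.
\]
\end{lemma}

\begin{proof}
Consider any family of $M$ disjoint intervals, with union $B$. For $\xi$ in the unit
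sphere of $\R^{n+1}$, put $s_0=0$ and $s_j=R(\xi_1^2+\dots+\xi_j^2)$. The map
\[
\xi\longmapsto\sum_{j=1}^{n+1}\operatorname{sign}(\xi_j)\int_{s_{j-1}}^{s_j}f\,\mathbf 1_B
\ \in\R^n
\]
is continuous and odd, so it has a zero by the Borsuk--Ulam theorem. (This is the
Hobby--Rice theorem \cite{HR}, as proved in \cite{Pin}.) At a zero, the points
$s_1,\dots,s_n$ cut the family into at most $M+n$ intervals. The signs sort these into two
families, each carrying half of $\int_Bf$. Keep the one with fewer members. Its size $M'$
satisfies $M'-n\le(M-n)/2$.

Start from $I_1,\dots,I_N$ and do this $k$ times. The integral has been divided by $N$,
and the final size $M$ satisfies $M-n\le(N-n)/N<1$.
\end{proof}

\subsection{Comparison with the effective Lagrangian}
Again we fix $(x,m)$ and omit it. Let
$h(t,y_0,y_1)=\inf\{A(\gamma):\gamma_0=y_0,\ \gamma_t=y_1\}$.

\begin{proposition}\label{prop:key}
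Assume {\rm(A1)}. Estimate \eqref{key} holds for all $t>0$ and $y_0,y_1\in\R^d$, with
$C=C(d,C_{1,H},C_{2,H},K_0)$.
\end{proposition}

\begin{proof}
Let $z=y_1-y_0=tq$. If $\gamma$ joins $y_0$ to $y_1$ in time $t$, then \eqref{St} gives
\[
A(\gamma)\ge-p\cdot z-S_t(p)\ge t\big(-p\cdot q-\bH(p)\big)-C(1+|p|^2)
\qquad\text{for every }p.
\]
Maximizing over $|p|\le C(1+|q|)$ and using Lemma \ref{lem:reg}(2), we get
$h\ge t\bL(q)-C(1+|q|^2)$.

We turn to the upper bound. If $t\le2$, the segment from $y_0$ to $y_1$ gives
$h\le C(1+|q|^2)$, while $t\bL(q)\ge-2K_0$. So let $t>2$, and put $\sigma=t-1$ and $n=d+2$.

\smallskip\noindent\textit{Step 1. (Duality)}
Let $\varphi(z')$ be the infimum of $A(\gamma)$ over curves $\gamma\colon[0,\sigma]\to\R^d$
with $\Delta\gamma=z'$ and any starting point. The function $\varphi$ is finite and
bounded below, and $\varphi^*=S_\sigma\ge\sigma\bH$ by \eqref{St}. Therefore
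\[
\varphi^{**}(z)\le\sigma\bL(z/\sigma).
\]
The epigraph of $\varphi^{**}$ is the closed convex hull of the epigraph of $\varphi$, and
the weights of a convex combination can be approximated by dyadic ones. Hence there are
$N=2^k$ curves $\gamma^1,\dots,\gamma^N\colon[0,\sigma]\to\R^d$, not necessarily distinct,
with
\[
\Big|\frac1N\sum_{i=1}^N\Delta\gamma^i-z\Big|\le1,\qquad
\frac1N\sum_{i=1}^NA(\gamma^i)\le\sigma\bL(z/\sigma)+1.
\]

\noindent\textit{Step 2. (Halving)}
Let $I_i=((i-1)\sigma,i\sigma)$, and define $f\colon(0,N\sigma)\to\R^n$ by
\[
f\big((i-1)\sigma+s\big)=\big(1,\ \dot\gamma^i_s,\ L(\gamma^i_s,\dot\gamma^i_s)\big),
\qquad 0<s<\sigma.
\]
Lemma \ref{lem:half} yields at most $n$ arcs of the curves $\gamma^i$. Their total duration
is $\sigma$, their total displacement is within $1$ of $z$, and their total action is at
most $\sigma\bL(z/\sigma)+1$.

\smallskip\noindent\textit{Step 3. (Gluing)}
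Translate the arcs by vectors of $\mathbb Z^d$ so that the first starts within $\sqrt d$ of
$y_0$ and each of the others starts within $\sqrt d$ of the end of the previous one. This
changes neither actions nor displacements. The last arc then ends within $n\sqrt d+1$ of
$y_1$. Close the gaps, of which there are at most $n+1$, by segments of equal duration and
total duration $1$. The speed on these segments is bounded in terms of $d$, so their total
action is at most $C$.

We have joined $y_0$ to $y_1$ in time $t$. Since $z/\sigma=q+q/\sigma$ and $\sigma>1$,
Lemma \ref{lem:reg}(1) and $\bL\ge-K_0$ give
\[
h(t,y_0,y_1)\le\sigma\bL(q+q/\sigma)+C\le\sigma\bL(q)+C(1+|q|^2)\le t\bL(q)+C(1+|q|^2).
\qedhere
\]
\end{proof}

Let $h^\e(\tau,y_0,y_1)$ be the least action for the Lagrangian $L(\cdot/\e,\cdot)$.
Rescaling time and space gives $h^\e(\tau,y_0,y_1)=\e h(\tau/\e,y_0/\e,y_1/\e)$. Hence,
uniformly in $(x,m)$,
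\begin{equation}\label{keye}
\Big|h^\e(\tau,y_0,y_1)-\tau\bL\Big(\frac{y_1-y_0}\tau\Big)\Big|
\le C\e\Big(1+\frac{|y_1-y_0|^2}{\tau^2}\Big).
\end{equation}

\section{Rate of convergence under (A1') and (A2)}\label{sec:rate}

\begin{proposition}\label{prop:single}
Assume {\rm(A1')}. There is $C=C(d,C_{1,H},C_{2,H},K_0)$ such that
\[
|\cC^\e(\tau,X,Y)-\bC(\tau,X,Y)|\le C\e\,Q\qquad\text{for all }\tau>0,\ X,Y\in\cH.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:cost}(2), we may assume that $X$ and $Y$ are simple. Then
\begin{equation}\label{pathwise}
\cC^\e(\tau,X,Y)=\E\,h^\e(\tau,X,Y),\qquad
\bC(\tau,X,Y)=\tau\,\E\,\bL\Big(\frac{Y-X}\tau\Big).
\end{equation}
In the first identity, ``$\ge$'' holds because almost every sample path of a curve from
$X$ to $Y$ joins $X(\omega)$ to $Y(\omega)$. For ``$\le$'', choose one nearly optimal curve
in $\R^d$ for each of the finitely many values of $(X,Y)$. The second identity follows
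from Jensen's inequality, with equality for the segment. Now take expectations in
\eqref{keye}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Convexity of $\bH$ is part of Lemma \ref{lem:eff}. Existence and uniqueness are in
Corollary \ref{cor:rep}. For $t=T$ both solutions equal $G$. For $t<T$ we have
$Q\le1+C_0^2$ in \eqref{reduce}, so Proposition \ref{prop:single} gives
$|U^\e-U|\le C(1+C_0^2)\e$.
\end{proof}

\begin{remark}[Optimality]\label{rem:sharp}
We recall the example of \cite{MTY,DEHZ}. Let $G=0$ and $H=\frac12|p|^2+W(y)$, where $W$
is Lipschitz and periodic, $\max W=0$, and $W\le-1$ on $B(0,\frac13)$. Resting at a maximum
point of $W$ shows that $S_t\ge0=S_t(0)$. Hence $\min\bH=\bH(0)=0$, so
$\min\bL=\bL(0)=0$ and $U=0$.

During the time interval $[0,\frac\e3]$, a curve starting at $0$ either stays in
$B(0,\frac\e3)$ and pays at least $\frac\e3$ in potential cost, or leaves it and pays at
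least $\frac\e6$ in kinetic cost. Thus $U^\e(t,\delta_0)\ge\frac\e6$ whenever
$T-t\ge\frac\e3$.
\end{remark}

\section{Lagrangians depending on the slow variable and the measure}\label{sec:multi}

In this section and the next, $C$ may also depend on $C_H$.

\begin{proposition}\label{prop:multi}
Assume {\rm(A1)}. For all $\tau>0$ and $X,Y\in\cH$,
\[
|\cC^\e(\tau,X,Y)-\bC(\tau,X,Y)|\le C\min\{\tau,\ \tau\sqrt\e+\e\}\,Q.
\]
\end{proposition}

\begin{proof}
The bound $C\tau Q$ follows from Lemma \ref{lem:cost}(1). We prove the other bound.

\smallskip\noindent\textit{Step 1. (One interval)}
We claim that
\begin{equation}\label{one}
|\cC^\e(\tau,X,Y)-\bC(\tau,X,Y)|\le C(\e+\tau^2)Q.
\end{equation}
Again we may take $X$ and $Y$ simple. Freeze the slow arguments at $X$, that is, replace
$\ell^\e(\gamma_s,\dot\gamma_s)$ and $\overline\ell(\gamma_s,\dot\gamma_s)$ by
\[
\E\,L(\gamma_s/\e,X,\dot\gamma_s,\cL(X))\qquad\text{and}\qquad
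\E\,\bL(X,\dot\gamma_s,\cL(X)).
\]
The growth constants are unchanged, so all four costs may be computed over curves
satisfying \eqref{energy}. For such a curve, both $\sup_s\|\gamma_s-X\|$ and
$\int_0^\tau(1+\|\dot\gamma_s\|)\,ds$ are at most $C\tau\sqrt Q$. By the Lipschitz bounds
of $L$ and $\bL$ in $(x,m)$, freezing changes each cost by at most $C\tau^2Q$.

The frozen costs are given by \eqref{pathwise}, with the parameters
$(x,m)=(X(\omega),\cL(X))$ inside the expectations. By \eqref{keye} they differ by at most
$C\e Q$. This proves \eqref{one}.

\smallskip\noindent\textit{Step 2. (Partition)}
Let $\gamma$ join $X$ to $Y$ and satisfy \eqref{energy}. Put $N=\lceil\tau/\sqrt\e\rceil$,
$\delta=\tau/N$ and $X_k=\gamma_{k\delta}$. By the Cauchy--Schwarz inequality,
\[
\sum_{k=0}^{N-1}Q(\delta,X_k,X_{k+1})\le\frac1\delta\int_0^\tau(1+\|\dot\gamma_s\|^2)\,ds
\le CNQ.
\]
Concatenating curves and using \eqref{one} on each subinterval, we find
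\[
\bC(\tau,X,Y)\le\sum_{k=0}^{N-1}\bC(\delta,X_k,X_{k+1})
\le\int_0^\tau\ell^\e(\gamma_s,\dot\gamma_s)\,ds+C(\e+\delta^2)NQ.
\]
Here $(\e+\delta^2)N\le2\e N\le2(\tau\sqrt\e+\e)$. Take the infimum over $\gamma$, and then
exchange the roles of $\ell^\e$ and $\overline\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\tau=T-t$. Corollary \ref{cor:rep} and Proposition \ref{prop:multi} give
well-posedness and the bound $|U^\e-U|\le C\min\{\tau,\tau\sqrt\e+\e\}$. The sum
$\tau\sqrt\e+\e$ is at most $2\tau\sqrt\e$ if $\tau\ge\sqrt\e$, and at most $2\e$ otherwise.
\end{proof}

\section{Dynamic optimal transport}\label{sec:ot}

\begin{proof}[Proof of Theorem \ref{thm3}]
By definition, $U^\e_{ot}$ and $U_{ot}$ are the infima of $\cC^\e(\tau,X,Y)$ and
$\bC(\tau,X,Y)$ over pairs with $\cL(X)=\mu$ and $\cL(Y)=\nu$. By Lemma \ref{lem:cost}(1),
both infima are at most $C(\dd_2^2(\mu,\nu)/\tau+\tau)$. By the same lemma, both may then
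be restricted to pairs with $Q\le C(1+\dd_2^2(\mu,\nu)/\tau^2)$. Apply Proposition
\ref{prop:multi}, or Proposition \ref{prop:single} under (A1').
\end{proof}

\begin{remark}\label{rem:ot}
(i) In \cite{DEHZ} the velocity in \eqref{ot} must be progressively measurable, for a
filtration whose initial $\sigma$-algebra contains a Gaussian variable $\xi$ independent of
a given Brownian motion. This does not change the value. The cost depends only on the law
of the path, and every law on the Polish space $W^{1,2}(t,T;\R^d)$ is the law of a Borel
function of $\xi$.

(ii) In the example of Remark \ref{rem:sharp}, take $\mu=\nu=\delta_0$ and $\tau=\e$. Then
$U_{ot}=0$ and $U^\e_{ot}\ge\e/6$, whereas $\tau\sqrt\e=\e^{3/2}$. So the term $\e$ in
Theorem \ref{thm3} is needed, and the first estimate of \cite[Theorem 1.3]{DEHZ} should be
read for $T-t\ge\sqrt\e$.
\end{remark}

\appendix
\section{Proof of Proposition \ref{prop:verif}}\label{app}

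The argument is the usual one; compare \cite{CL}. Constants may now depend on $F$, $g$ and
$T$. We use \eqref{value} to define $V$ on $[-1,T]\times\cH$.

\smallskip\noindent\textit{Step 1. (Regularity)}
By Lemma \ref{lem:cost}, $V$ is bounded, and only curves with
$\int(1+\|\dot\gamma\|^2)\le C$ matter in \eqref{value}. Translating these curves by a
fixed element of $\cH$ and using \eqref{reg} shows that $V$ is Lipschitz in $X$, uniformly
in $t$. Splitting and concatenating curves gives
\begin{equation}\label{dpp}
V(t,X)=\inf_Y\{\cC(\delta,X,Y)+V(t+\delta,Y)\},\qquad 0<\delta\le T-t.
\end{equation}
Lemma \ref{lem:cost}(3), applied to $V(t+\delta,\cdot)$, now shows that $V$ is Lipschitz in
$t$. Let $M$ be its Lipschitz constant in $(t,X)$.

\smallskip\noindent\textit{Step 2. (Existence)}
By Lemma \ref{lem:cost}, in \eqref{dpp} we need only curves with
$\int_0^\delta(1+\|\dot\gamma\|^2)\le C\delta$. They stay within $C\delta$ of $X$, so
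replacing $\ell(\gamma_s,\dot\gamma_s)$ by $\ell(X,\dot\gamma_s)$ changes their action by
$O(\delta^2)$. By Jensen's inequality, for every fixed and sufficiently large $R$,
\[
V(t,X)=\inf_{\|Z\|\le R}\{\delta\,\ell(X,Z)+V(t+\delta,X+\delta Z)\}+O(\delta^2).
\]
Suppose that $V-\Phi$ has a local maximum at $(t,X)$, with $t<T$. We bound the increments
of $V$ by those of $\Phi$, divide by $\delta$, and let $\delta\to0$. For $R$ large, Lemma
\ref{lem:reg}(2) gives
\[
0\le\partial_t\Phi+\inf_{\|Z\|\le R}\{\ell(X,Z)+\langle D\Phi,Z\rangle\}
=\partial_t\Phi-F(X,D\Phi).
\]
At a local minimum the inequality is reversed. So $V$ is a viscosity solution, and the
inequalities hold on all of $[-1,T)\times\cH$.

\smallskip\noindent\textit{Step 3. (Uniqueness)}
We use the Borwein--Preiss principle \cite{BP} in the following form
\cite[Chapter 1, Theorem 4.2]{CLSW}. Let $\Psi$ be upper semicontinuous and bounded above
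on a closed subset $D$ of a Hilbert space, and let $\eta>0$. Then there are $\bar z\in D$
and $z_0$ such that $|\bar z-z_0|\le1$, $\Psi(\bar z)\ge\sup\Psi-\eta$, and $\bar z$
maximizes $\Psi-\eta|\cdot-z_0|^2$ on $D$.

Let $u$ be a viscosity solution of \eqref{lift}, and fix $\beta,\kappa\in(0,\frac12)$.
Apply the principle on $[0,T]\times\cH\times[-1,T]\times\cH$ to
\[
\Psi(t,X,s,Y)=u(t,X)-V(s,Y)-\beta(T-t)-\frac{|t-\kappa-s|^2+\|X-Y\|^2}{2\eta}.
\]
Write $\bar z=(\bar t,\bar X,\bar s,\bar Y)$ and
$(\alpha,P)=\eta^{-1}(\bar t-\kappa-\bar s,\ \bar X-\bar Y)$. The inequality
$\Psi(\bar z)\ge\Psi(\bar t,\bar X,\bar t-\kappa,\bar X)-\eta$ gives
\[
\tfrac12|(\alpha,P)|^2\le M|(\alpha,P)|+1.
\]
Thus $(\alpha,P)$ is bounded as $\eta\to0$, and $-1<\bar s<T$ for small $\eta$. If
$\bar t<T$, the viscosity inequalities for $u$ and $V$ read
\[
\beta-\alpha+F(\bar X,P+O(\eta))\le O(\eta),\qquad
-\alpha+F(\bar Y,P+O(\eta))\ge O(\eta).
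\]
Subtract them and use $\|\bar X-\bar Y\|=O(\eta)$, \eqref{reg} and Lemma \ref{lem:reg}(1).
We obtain $\beta\le O(\eta)$, which is false for small $\eta$.

Hence $\bar t=T$ for small $\eta$. For every $(t,X)$ it follows that
\[
u(t,X)-V(t-\kappa,X)-\beta T\le\sup\Psi\le g(\bar X)-V(\bar s,\bar Y)+\eta
\le C(\kappa+\eta).
\]
Letting $\eta\to0$ and then $\kappa,\beta\to0$ gives $u\le V$. This step did not use the
convexity or the growth of $F$, only its Lipschitz bounds. It therefore applies to $-u$
and $-V$, with Hamiltonian $-F(X,-P)$, and gives $u\ge V$. \qed

\end{document}
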